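\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\SL}{{\rm SL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{\bf On Minkowski's inhomogeneous theorem}
\centerline{\bf for orbits of the unimodular group}
\end{Large}
\vskip+1cm

{\bf 1. Introduction.}

\vskip+0.3cm
The basic fact about inhomogeneous approximation on the line is due to Minkowski.

\vskip+0.3cm
{\bf Theorem A.}\,
{\it If $\xi$ is irrational and $\eta\notin\ZZ\xi+\ZZ$, then
$$
|v|\,|v\xi+u-\eta|\le \frac14
$$
for infinitely many pairs of integers $u,v$.}
\vskip+0.3cm

Call a vector $x\in\RR^n$ {\it irrational} if it is not a real multiple of an integer vector.
These are exactly the vectors whose orbit under $\SL_n(\ZZ)$ is dense in $\RR^n$ (see \cite{dr}).
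Laurent and Nogueira \cite{ln} set out to find the analogue of Theorem A for such orbits, that is,
a rate of approximation valid for every dense orbit and every target.
For the plane they obtained the following. Throughout, $|\cdot|$ is the Euclidean norm of a vector
or the operator norm of a matrix.

\vskip+0.3cm
{\bf Theorem B.}\,
{\it For every irrational $x\in\RR^2$ and every $y\in\RR^2$ there is a constant $C$ such that
$$
|\gamma x-y|\le C\,|\gamma|^{-1/3}
$$
for infinitely many $\gamma\in\SL_2(\ZZ)$.}
\vskip+0.3cm

Let $\mu(x,y)$ be the supremum of those $\mu$ for which $|\gamma x-y|\le|\gamma|^{-\mu}$ has
infinitely many solutions $\gamma\in\SL_n(\ZZ)$. Laurent \cite{l} considered this exponent in
arbitrary dimension and pointed out how little is known about it. His bounds for $n\ge3$ concern
typical pairs only. The lower one comes from the work of Ghosh, Gorodnik and Nevo \cite{ggn}.

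\vskip+0.3cm
{\bf Theorem C.}\,
{\it Let $n\ge3$. For almost all $(x,y)\in\RR^n\times\RR^n$,
$$
\frac{n-1}{n}\le\mu(x,y)\le\frac{(n-1)^2}{n}.
$$}

Rates for individual orbits are also related to effective equidistribution of horospherical flows
(see \cite{mc}). To our knowledge, however, the best exponent valid for all pairs $(x,y)$ has not
been determined in any dimension.

We determine it for every $n\ge4$. It equals $1$, as in Theorem A.
More precisely, for every irrational $x$ and every $y$ the inequality
$$
|\gamma|\,|\gamma x-y|\le C(\log|\gamma|)^{\kappa_n},
\qquad \kappa_4=3,\qquad \kappa_n=\frac{2}{n-2}\quad(n\ge5),
$$
has infinitely many solutions $\gamma\in\SL_n(\ZZ)$.
In contrast with Theorem A, a logarithmic factor is necessary: the statement becomes false if
$\kappa_n$ is replaced by a number smaller than $2/n$.
We also show that under a mild Diophantine condition on $x$ one has $\mu(x,y)\ge(n-2)/2$ for every $y$.
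The dimensions $2$ and $3$ are not settled here. For $n=3$ we prove only that the best
exponent lies between $1/2$ and $1$.

Section 2 contains three lemmas on primitive systems of vectors.
In Section 3 we attach to $x$ a family of bases of $\ZZ^n$, and in Section 4 we use them to build
approximating matrices in two different ways.
Theorems 1, 2 and 3 are stated and proved in Section 5.

\vskip+0.3cm
{\bf 2. Primitive systems of integer points.}

\vskip+0.3cm
A system $b_1,\dots,b_s\in\ZZ^n$ is {\it primitive} if it is part of a basis of $\ZZ^n$.
The empty system is allowed. We write $e_1,\dots,e_n$ for the standard basis.

\vskip+0.3cm
{\bf Lemma 1.}\,
{\it Let $b_1,\dots,b_s$ be a primitive system with $s<n$. Then there is a vector
$$
b=\theta_1b_1+\dots+\theta_sb_s+w,\qquad |\theta_i|\le\frac12,\quad |w|\le1,
$$
such that the system $b_1,\dots,b_s,b$ is primitive.}
\vskip+0.3cm

Proof. Project $\ZZ^n$ onto the orthogonal complement of $b_1,\dots,b_s$.
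The image is a lattice, and the kernel is $\ZZ b_1+\dots+\ZZ b_s$.
Let $w$ be a shortest non-zero vector of the image. It is part of a basis of the image, and $|w|\le1$
because some $e_j$ has a non-zero projection. Lift $w$ to $\ZZ^n$ and reduce the lift modulo the kernel.
$\Box$

\vskip+0.3cm
The vector $-b$ has the same properties. So for $s=n-1$ we may prescribe the orientation of the
resulting basis.

As long as $s\le n-2$, the new vector can be placed almost anywhere. The next lemma shows this by a
version of the count of prime divisors used by Erd\H{o}s \cite{e} for coprime pairs and applied to
inhomogeneous approximation by Chalk and Erd\H{o}s \cite{ce}.
The plan of choosing $n-1$ vectors at a logarithmic cost and then completing the basis appears in
the work of Kamber and Varj\'u \cite{kv} on lifts from $\SL_n(\ZZ/q\ZZ)$, which extends an
argument of Sarnak.

\vskip+0.3cm
{\bf Lemma 2.}\,
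{\it Let $A\ge1$, let $T$ be large in terms of $n$ and $A$, and put $L=\log T$.
Let $b_1,\dots,b_s$ be a primitive system with $s\le n-2$ and let $t\in\RR^n$.
Suppose that $|b_1|,\dots,|b_s|,|t|\le T^A$. Then there is a vector $b$ such that
the system $b_1,\dots,b_s,b$ is primitive and
$$
|b-t|\le 2\sqrt n\,L^{1/(n-s-1)}.
$$}

Proof. Put $d=n-s\ge2$. By Lemma 1 the system extends to a basis of vectors of length $T^{O(1)}$.
The last $d$ coordinates with respect to this basis give a surjection $U:\ZZ^n\to\ZZ^d$ with kernel
$\ZZ b_1+\dots+\ZZ b_s$, whose matrix has entries of size at most $T^{O(1)}$.
Say that a prime $p$ {\it excludes} $b$ if $Ub\equiv0\pmod p$.
We need a vector $b$ that is excluded by no prime.

Put $K=\lceil L^{1/(d-1)}\rceil$ and choose $b$ uniformly at random in
$$
(\lfloor t_1\rfloor,\dots,\lfloor t_n\rfloor)+\{0,1,\dots,K-1\}^n.
$$
For each $p$ some $d\times d$ minor of $U$ is prime to $p$. Hence $p$ excludes $b$ with probability
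at most $(\lceil K/p\rceil/K)^d$. Since $\sum_pp^{-2}<0.46$, the primes $p\le K$ contribute at most
$$
\sum_{p\le K}\left(\frac1p+\frac1K\right)^2<\frac12 .
$$

To treat the primes $p>K$, take a submatrix $U'$ formed by $d-1$ linearly independent columns of $U$.
Its signed maximal minors form a non-zero integer row $v$ with $vU'=0$. Let $D$ be a non-zero entry of $v$.
There are $O(L/\log K)$ primes $p>K$ dividing $D$, and each excludes $b$ with probability at most $K^{-d}$.

The linear form $\varphi(b)=vUb$ is not identically zero, so it vanishes with probability at most $1/K$.
It does not depend on the $d-1$ coordinates of $b$ that correspond to $U'$.
Fix the other coordinates, and suppose that $\varphi(b)\ne0$.
A prime that excludes $b$ divides the fixed number $\varphi(b)$, which has $O(L/\log K)$ prime
divisors $p>K$. If $p\nmid D$, then $U'$ is injective modulo $p$, so $p$ excludes at most one of the
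$K^{d-1}$ remaining choices.

Altogether, $b$ is excluded with probability at most
$$
\frac12+\frac1K+O\left(\frac{L}{K^{d-1}\log K}\right)<1. \eqno\Box
$$

In the opposite direction we need Erd\H{o}s' construction \cite{e} of large regions without
primitive points. Put
$$
\rho(X)=\frac1{10}\left(\frac{\log X}{\log\log X}\right)^{1/n}.
$$

{\bf Lemma 3.}\,
{\it For every large $X$ there are a positive integer $P\le X$ and a point $a\in\ZZ^n$ such that every
primitive point is at distance greater than $2\rho(X)$ from the set $a+P\ZZ^n$.}
\vskip+0.3cm

Proof. Let $J$ be the number of points $j\in\ZZ^n$ with $|j|\le2\rho(X)$, so that $J\le(5\rho(X))^n$.
Index the first $J$ primes as $p_j$ by these points, and let $P$ be their product.
The Prime Number Theorem gives $\log P\le2J\log J\le\log X$.
By the Chinese Remainder Theorem there is $a\in\ZZ^n$ with $a\equiv-j\pmod{p_j}$ for all $j$.
Then all points of $a+j+P\ZZ^n$ are divisible by $p_j$. $\Box$

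\vskip+0.3cm
{\bf 3. Best approximations and dual bases.}

\vskip+0.3cm
Let $n\ge3$ and let $x$ be an irrational vector with $|x|=1$.
In this section implied constants depend only on $n$.
For $z\in\RR^n$ put $\sigma(z)=|\langle z,x\rangle|$, and let $r(z)$ be the distance from $z$ to the
line $\RR x$. Thus $r(z)>0$ for all non-zero $z\in\ZZ^n$.

Given a large parameter $Q$, define $T$ and $q$ by
\begin{align*}
1/T&=\min\{r(z):\ z\in\ZZ^n\setminus\{0\},\ \sigma(z)\le Q\},\\
q&=\min\{\sigma(z):\ z\in\ZZ^n\setminus\{0\},\ r(z)<1/T\}.
\end{align*}
By Minkowski's convex body theorem the second set is non-empty, and $T\to\infty$ as $Q\to\infty$.
Also $q>Q$. Let the two minima be attained at $z'$ and $z''$ respectively.
These vectors are not proportional, since $r(z'')<r(z')$ while $\sigma(z'')>\sigma(z')$.

Consider the norm
$$
\|z\|=\max\left(\frac{\sigma(z)}q,\ Tr(z)\right).
$$
All non-zero integer points have norm at least $1$, and $\|z'\|=\|z''\|=1$.
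The unit ball has volume $V\asymp qT^{1-n}$. So the successive minima of this norm satisfy
$$
1=\lambda_1=\lambda_2\le\lambda_3\le\dots\le\lambda_n,\qquad V\lambda_1\cdots\lambda_n\asymp1,
$$
the last relation being Minkowski's second theorem.
There is a basis $z_1,\dots,z_n$ of $\ZZ^n$ with $z_1=\pm z''$ and $\|z_j\|\le n\lambda_j$
(see \cite[Chapters V and VIII]{c}). Choose the sign so that $\langle z_1,x\rangle=q$.
For $j\ge2$ subtract from $z_j$ a multiple $kz_1$ with $|k|\le\|z_j\|$ to achieve $\sigma(z_j)\le q$.
This at most doubles $\|z_j\|$.

Let $m_1,\dots,m_n$ be the dual basis, which is again a basis of $\ZZ^n$.
With $c_j=\langle z_j,x\rangle$ we have
\begin{equation}\label{x}
x=c_1m_1+\dots+c_nm_n,\qquad c_1=q,\qquad |c_j|\le q.
\end{equation}
For any non-zero $w_1,\dots,w_n$ the unit ball contains the points $\pm w_i/\|w_i\|$, whence
$|\det(w_1,\dots,w_n)|\ll V\|w_1\|\cdots\|w_n\|$. Therefore
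$$
|\langle m_j,w\rangle|=|\det(z_1,\dots,z_{j-1},w,z_{j+1},\dots,z_n)|\ll\frac{\|w\|}{\lambda_j}
$$
for all $w\in\RR^n$. Put $M_j=T/\lambda_j$ and $h=q/T$. As $\|w\|\le T|w|$ and $\|x\|=1/q$, we get
\begin{equation}\label{m}
|m_j|\ll M_j,\qquad |\langle m_j,x\rangle|\ll\frac{M_j}{qT}.
\end{equation}
Since $|m_n|\ge1$, we also have
\begin{equation}\label{M}
T=M_1=M_2\ge M_3\ge\dots\ge M_n\gg1,\qquad M_3\cdots M_n\asymp h.
\end{equation}
In particular,
\begin{equation}\label{size}
T\ll q\ll T^{n-1},\qquad |z_j|\ll q+\frac{\lambda_j}{T}\ll q.
\end{equation}

\vskip+0.3cm
{\bf 4. Two constructions of matrices.}

\vskip+0.3cm
We keep the notation of Section 3 and put $L=\log T$. Fix $Y\ge1$ and let $y\in\RR^n$, $|y|\le Y$.
Implied constants may now depend on $n$ and $Y$, and $Q$ is large in terms of $x$ and $Y$.
By (\ref{size}), all the vectors to which we apply Lemma 2 have length at most $T^A$ with $A=A(n)$.

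The first construction is efficient when $h$ is small. We round the matrix $yx^{\top}$ of rank one
in the basis $z_1,\dots,z_n$. One column is deliberately displaced, so that together with the first
column it generates a lattice with a short basis. This lattice is then used to bring the last column
close to its intended position.

\vskip+0.3cm
{\bf Lemma 4.}\,
{\it Let $n\ge4$ and
$$
S=L^{1/(n-2)}\,T+LM_3+\sqrt{LqM_{n-1}M_n}.
$$
Then there is $\gamma\in\SL_n(\ZZ)$ with
$$
|\gamma|\ll S,\qquad |\gamma x-y|\ll\frac{S}{qT}.
$$}

Proof. Take a power of two $\nu\ge1$ and an odd integer $a$ such that
\begin{equation}\label{nu}
\nu\asymp\sqrt{\frac{qM_{n-1}}{LM_n}},\qquad \left|c_{n-1}-\frac{aq}{\nu}\right|\le\frac q\nu .
\end{equation}
This is possible because the square root is at least $\sqrt{q/L}\ge1$. By (\ref{x}) we have $|a|\le\nu+1$.
Put $c'_{n-1}=aq/\nu$, and $c'_j=c_j$ for $j\le n-2$.
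Successive applications of Lemma 2 give a primitive system $g_1,\dots,g_{n-1}$ with
\begin{equation}\label{g}
g_j=c'_jy+O(L^{1/(n-j)}),\qquad 1\le j\le n-1 .
\end{equation}

Choose integers $k_1,k_2=O(\nu)$ with $k_1\nu+k_2a=1$. The vectors
$$
k_1g_1+k_2g_{n-1}=\frac q\nu\,y+O(\nu L),\qquad -ag_1+\nu g_{n-1}=O(\nu L)
$$
form a basis of the lattice $\Lambda=\ZZ g_1+\ZZ g_{n-1}$.
Hence every point of the plane spanned by $\Lambda$ is within $O(q/\nu+\nu L)$ of $\Lambda$.

By Lemma 1 there is an integer vector $g^*=\sum_{j<n}\theta_jg_j+O(1)$, $|\theta_j|\le1/2$, with
$$
\det(g_1,\dots,g_{n-1},g^*)=\det(z_1,\dots,z_n).
$$
By (\ref{x}) and (\ref{g}), the difference $c_ny-g^*$ equals $\tau qy+O(L)$ for some real $\tau=O(1)$.
Since $qy=g_1+O(L)$, it equals $\tau g_1+O(L)$, so it lies within $O(L)$ of the plane spanned by $\Lambda$.
Thus there is $g_n\in g^*+\Lambda$ with
\begin{equation}\label{gn}
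g_n=c_ny+O\left(\frac q\nu+\nu L\right).
\end{equation}

Define $\gamma$ by $\gamma z_j=g_j$ for $1\le j\le n$. Then $\gamma\in\SL_n(\ZZ)$, and by (\ref{x})
$$
\gamma=\sum_{j=1}^ng_jm_j^{\top}=yx^{\top}+\sum_{j=1}^n(g_j-c_jy)\,m_j^{\top}.
$$
From (\ref{M}) and (\ref{nu})--(\ref{gn}) we obtain
$$
\sum_{j=1}^n|g_j-c_jy|\,M_j\ll L^{1/(n-2)}\,T+LM_3+\frac q\nu\,M_{n-1}+\nu LM_n\ll S.
$$
As $yx^{\top}x=y$, both assertions now follow from (\ref{m}). $\Box$

\vskip+0.3cm
The second construction is efficient when $h$ is large. We find a basis in which $n-2$ of the
coordinates of $x$ are comparable with the terms of a geometric progression. Then we expand $y$ with
respect to these coordinates, using integer vectors as digits.

\vskip+0.3cm
{\bf Lemma 5.}\,
{\it Let $n\ge3$ and $l=n-2$. Suppose that $R\ge L$ and $R^l\le L^{l-2}q$.
Then there is $\gamma\in\SL_n(\ZZ)$ with
$$
|\gamma|\ll R\,(R+LT),\qquad |\gamma x-y|\ll\left(\frac LR\right)^l.
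$$}

Proof. We first construct a basis $f_1,\dots,f_n$ of $\ZZ^n$, writing $a_i=\langle f_i,x\rangle$.
By Minkowski's convex body theorem there is a primitive vector $f_n$ with
$$
|f_n|\ll R,\qquad |a_n|\le R^{1-n}=R^{-l-1}.
$$
We apply Lemma 2 in the coordinates given by the basis $m_1,\dots,m_n$.
The coordinates of a vector $v$ are the numbers $\langle v,z_j\rangle$, and they are $O(q|v|)$ by (\ref{size}).
For any $\beta_1,\dots,\beta_l\in[0,1]$ we obtain successively vectors
$$
f_i=\beta_ix+\sum_{j=1}^nO(L)\,m_j,\qquad 1\le i\le l,
$$
such that the system $f_n,f_1,\dots,f_l$ is primitive. By (\ref{m}) and (\ref{M}),
$$
|f_i|\ll LT,\qquad |a_i-\beta_i|\le\frac{C_0L}{q},
$$
where $C_0$ depends only on $n$. Take $\beta_i=2C_0L^{i-1}R^{-i}$.
The assumptions on $R$ give $1\ge\beta_1\ge\dots\ge\beta_l\ge2C_0L/q$. Hence
\begin{equation}\label{a}
a_i\asymp L^{i-1}R^{-i},\qquad 1\le i\le l.
\end{equation}
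Complete the basis by the vector $f_{n-1}$ from Lemma 1. Its form shows that
$$
|f_{n-1}|\ll R+LT,\qquad |a_{n-1}|\ll1.
$$

Next we construct a second basis $g_1,\dots,g_n$. Put $g_{n-1}=e_1$ and $y_0=y-a_{n-1}e_1$, so that $|y_0|\ll1$.
For $i=1,\dots,l$ in turn, use Lemma 2 to choose
$$
g_i=\frac{y_{i-1}}{a_i}+O(L)
$$
such that the system $g_{n-1},g_1,\dots,g_i$ is primitive, and put $y_i=y_{i-1}-a_ig_i$.
The lemma applies because the system being extended has $i\le n-2$ vectors. By (\ref{a}) and induction,
$$
|g_i|\ll\frac{(L/R)^{i-1}}{a_i}+L\ll R,\qquad |y_i|\ll La_i\ll\left(\frac LR\right)^i .
$$
Lemma 1 gives a last vector $g_n$ with $|g_n|\ll R$ and $\det(g_1,\dots,g_n)=\det(f_1,\dots,f_n)$.

The matrix $\gamma=\sum_{j=1}^ng_jf_j^{\top}$ belongs to $\SL_n(\ZZ)$ and has norm $O(R(R+LT))$. Finally,
$$
|\gamma x-y|=|a_ng_n-y_l|\ll R^{-l}+\left(\frac LR\right)^l. \eqno\Box
$$

\vskip+0.3cm
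{\bf 5. The main results.}

\vskip+0.3cm
Recall that $\kappa_4=3$ and $\kappa_n=2/(n-2)$ for $n\ge5$.

\vskip+0.3cm
{\bf Theorem 1.}\,
{\it Let $n\ge4$, let $x\in\RR^n$ be irrational and let $y\in\RR^n$ be arbitrary.
Then there are infinitely many $\gamma\in\SL_n(\ZZ)$ with
$$
|\gamma|\,|\gamma x-y|\le C\,(\log|\gamma|)^{\kappa_n},
$$
where $C$ depends only on $n$, $|x|$ and $|y|$.}

\vskip+0.3cm
{\bf Theorem 2.}\,
{\it Let $n\ge2$. Let $\xi$ be an irrational number whose convergents $u_k/v_k$ satisfy
$v_k^2\le v_{k+1}\le v_k^3$ for all large $k$, and let $x=(1,\xi,0,\dots,0)^{\top}$.
Then there are uncountably many $y\in\RR^n$ such that
$$
|\gamma|\,|\gamma x-y|\ge c\left(\frac{\log|\gamma|}{\log\log|\gamma|}\right)^{2/n}
$$
for all $\gamma\in\SL_n(\ZZ)$ of sufficiently large norm, where $c>0$ depends only on $n$.}
\vskip+0.3cm

Thus for $n\ge4$ the minimum of $\mu(x,y)$ over all irrational $x$ and all $y$ is exactly $1$.

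For an irrational $x$, let $T=T(Q)$ be the quantity of Section 3 for the vector $x/|x|$. Then
$$
\hat\omega(x)=\liminf_{Q\to\infty}\frac{\log T}{\log Q}\in\left[\frac1{n-1},\,1\right]
$$
is the usual uniform exponent of simultaneous approximation to the direction of $x$.

\vskip+0.3cm
{\bf Theorem 3.}\,
{\it Let $n\ge3$. For every irrational $x\in\RR^n$ and every $y\in\RR^n$,
$$
\mu(x,y)\ge\frac{n-2}{1+\max\big(1,\,(n-2)\,\hat\omega(x)\big)} .
$$}

{\bf Remark 1.} If $\hat\omega(x)\le1/(n-2)$, then Theorem 3 gives $\mu(x,y)\ge(n-2)/2$ for every $y$.
For large $n$ this is about half of the upper bound in Theorem C.
The condition holds for almost all $x$, and for all irrational $x$ when $n=3$.

\vskip+0.3cm
{\bf Remark 2.} The vector in Theorem 2 lies in a rational plane, but the exponent $1$ remains optimal
for vectors with linearly independent coordinates over $\mathbb Q$.
Indeed, the transference theorem of Bugeaud and Laurent \cite{bl}, applied to one row of $\gamma$, gives
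$\mu(x,y)\le1/\hat\omega(x)$ for almost all $y$. By results of Khintchine and Jarn\'{\i}k there are such
vectors with $\hat\omega(x)=1$ (see \cite{m1}).

\vskip+0.3cm
Proof of Theorem 1.

Dividing $x$ and $y$ by $|x|$, we may assume that $|x|=1$. Put $Y=|y|+1$ and let $Q$ be large.
We claim that there is a number $N\ge T$ such that for every $y'$ with $|y'|\le Y$ some
$\gamma\in\SL_n(\ZZ)$ satisfies
\begin{equation}\label{claim}
|\gamma|\le C_1N,\qquad |\gamma x-y'|\le\delta:=\frac{C_1L^{\kappa_n}}{N},
\end{equation}
with $C_1=C_1(n,Y)\ge1$. We distinguish two cases.

\vskip+0.2cm
\noindent
{\bf Case $1^0$}: $q\le T^2$, that is, $h\le T$. Use Lemma 4 and take $N=S$.
By (\ref{M}) we have $h\gg1$ and $M_3^2\ll hT$. Moreover, $M_{n-1}$ and $M_n$ are the two smallest of the
$n-2$ numbers $M_3,\dots,M_n$, so
$$
M_{n-1}M_n\ll h^{2/(n-2)}\le T^{2/(n-2)}.
$$
Since $qT=hT^2$, it follows that
$$
\frac{S^2}{qT}\ll\frac{L^{2/(n-2)}}{h}+\frac{L^2}{T}+L\,T^{2/(n-2)-1}\ll L^{2/(n-2)}\le L^{\kappa_n}.
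$$
This gives (\ref{claim}).

\vskip+0.2cm
\noindent
{\bf Case $2^0$}: $q>T^2$. The number $R=T^{2/(n-2)}\le T$ satisfies the assumptions of Lemma 5.
Take $N=LRT$. Then $R(R+LT)\ll N$ and
$$
N\left(\frac LR\right)^{n-2}=L^{n-1}\,T^{2/(n-2)-1}.
$$
The right side equals $L^3$ for $n=4$ and tends to zero for $n\ge5$. This gives (\ref{claim}) again.

\vskip+0.2cm
Now apply (\ref{claim}) with $y'=y+2\delta e_1$. We get $\delta\le|\gamma x-y|\le3\delta$.
As $Q\to\infty$, these distances are positive and tend to zero, so $|\gamma|\to\infty$.
Finally, $L\le\log N$ and the function $(\log t)^{\kappa_n}/t$ decreases for large $t$. Hence
$$
|\gamma x-y|\ll\frac{(\log(C_1N))^{\kappa_n}}{C_1N}\le\frac{(\log|\gamma|)^{\kappa_n}}{|\gamma|}. \eqno\Box
$$

\vskip+0.3cm
Proof of Theorem 2.

We place a region without primitive points at each scale of the continued fraction.
This method was used for approximation by a single coprime pair by Jitomirskaya and Liu \cite{jl}
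and, in quantitative form, by Moshchevitin \cite{m2}.

For large $k$ put $\rho_k=\rho(v_k^{1/3})$, and let $E_k$ be the set $a+P\ZZ^n$ given by Lemma 3 for $X=v_k^{1/3}$.
A {\it ball of level $k$} is a closed ball of radius $1/v_k$ with centre in $v_k^{-1}E_k$.
The centres form a grid of step at most $v_k^{-2/3}$, while the balls of level $k-1$ have radius at
least $v_k^{-1/2}$. So for large $k$ each ball of level $k-1$ contains two disjoint balls of level $k$.
Nested sequences of such balls give uncountably many $y$ for which $v_ky$ is within distance $1$ of
$E_k$ for all large $k$. Fix one of them. Then for large $k$ every primitive point is at distance at
least $2\rho_k-1\ge\rho_k$ from $v_ky$.

Let $\gamma\in\SL_n(\ZZ)$. The point
$$
z=(v_k,u_k,0,\dots,0)^{\top}=v_kx-(v_k\xi-u_k)\,e_2
$$
is primitive, and so is $\gamma z$. Since $|v_k\xi-u_k|\le1/v_{k+1}$, we get
\begin{equation}\label{low}
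\rho_k\le|\gamma z-v_ky|\le v_k\,|\gamma x-y|+\frac{|\gamma|}{v_{k+1}}
\end{equation}
for all large $k$. If $|\gamma|$ is large, we can choose a large $k$ with
$$
\rho_{k-1}v_k<2|\gamma|\le\rho_kv_{k+1}.
$$
Then (\ref{low}) gives $|\gamma x-y|\ge\rho_k/(2v_k)$, and therefore
$$
|\gamma|\,|\gamma x-y|\ge\frac{\rho_{k-1}\rho_k}{4}.
$$
The growth condition on the denominators gives $\log v_{k-1}\asymp\log v_k\asymp\log|\gamma|$,
and the assertion follows from the definition of $\rho$. $\Box$

\vskip+0.3cm
Proof of Theorem 3.

Assume again that $|x|=1$, and put $Y=|y|+1$ and $l=n-2$. Let $\omega>\hat\omega(x)$.
There are arbitrarily large $Q$ with $T\le Q^{\omega}\le q^{\omega}$.
By (\ref{size}) we have $L\asymp\log q$, and $R=(q/L)^{1/l}$ satisfies the assumptions of Lemma 5.
We apply that lemma to a slightly shifted target, as in the proof of Theorem 1, and obtain $\gamma$ with
$$
|\gamma|\ll L\,q^{(1+\max(1,\,l\omega))/l},\qquad 0<|\gamma x-y|\ll\frac{L^{l+1}}{q}.
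$$
As $Q\to\infty$ this produces infinitely many matrices. Hence $\mu(x,y)\ge l/(1+\max(1,l\omega))$.
It remains to let $\omega$ tend to $\hat\omega(x)$. $\Box$

\end{document}
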